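\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{label={\textup{(\roman*)}},ref={(\roman*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{cor}[Thm]{Corollary}
\newtheorem{lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[Thm]{Definition}
\newtheorem{nota}[Thm]{Notation}
\newtheorem{ex}[Thm]{Example}
\newtheorem{rmk}[Thm]{Remark}
\newtheorem*{nrmk}{Remark}

\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ff}{\mathfrak{f}}
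\newcommand{\ee}{\mathfrak{e}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\Sky}{\mathsf{Sky}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\vuto}[1]{\rightsquigarrow_{#1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\yes}{$\checkmark$}
\newcommand{\no}{$\times$}
\newcommand{\newno}{$\boxtimes$}
\DeclareMathOperator*{\colim}{colim}

\title[Vu-categories without enough sheaves]{Geometric morphisms of virtual ultracategories\\ without enough sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise the functors between arbitrary bounded virtual ultracategories that induce localic, subhyperconnected, surjective, open or \'etale geometric morphisms, or embeddings. The main step is to determine, without reference to sheaves, which arrows of a virtual ultracategory act identically on all sheaves. Under a size condition that is both necessary and sufficient, they are the arrows joined by a hyperfinite homotopy.

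We also decide the three implications left open by Saadia and Yuksel in their comparison of classes of maps. All three fail, even for taut virtual ultracategories with at most two points. Under the size condition, however, every fully faithful functor induces an embedding.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section*{Introduction}

A topological space is determined by its points and the convergence of ultrafilters. The reconstruction theorem of \cite{Saa,Ham,GMT}, which extends work of Makkai \cite{Mak} and Lurie \cite{Lur}, gives a similar description of toposes with enough points. Convergence is now witnessed by \emph{vu-arrows} $p\vuto{\sigma}q_s$ from a point to an ultrafamily of points, and the resulting structure is called a \emph{virtual ultracategory}, or vu-category.

Saadia and Yuksel \cite{SY} used this to describe several classes of geometric morphisms by their effect on points. Between toposes with enough points their descriptions are equivalences. For a general vu-functor $F:\X\to\Y$ much less is known. Of the ten implications they consider between properties of $F$ and of the induced geometric morphism $\Sh(F)$, they prove three, refute four and leave three open. In this paper we decide the open ones, and for each of their classes we give a necessary and sufficient condition on $F$.

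\subsection*{Notations}
We follow the terminology of \cite{SY}, recalled in Section~\ref{sec:recall}. We work with the axiom of choice and a fixed universe, whose elements are called sets. Toposes are Grothendieck toposes. A vu-category $\X$ has a class of points and small homsets, and it is \emph{bounded} when its category of vu-sheaves $\Sh(\X)$ is a topos.

\subsection*{The unit}
The obstacle is that the unit $\eta_\X:\X\to\pt(\Sh(\X))$ need not be faithful. Write $f\approx g$ when two parallel vu-arrows act in the same way on every vu-sheaf. The topos $\Sh(\X)$ only depends on the quotient $\X/{\approx}$, so to read off properties of $\Sh(F)$ from $F$ one has to recognise this relation inside $\X$. It is suggested in the introduction of \cite{SY} that the quotient should be thought of as taking connected components. We prove a precise form of this suggestion.

\subsection*{Homotopy of vu-arrows}
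A \emph{homotopy} from $f$ to $g$ (Definition~\ref{def:homotopy}) is a coherent chain of vu-arrows, of hyperfinite length, that starts at $f$, ends at $g$, and in which consecutive terms agree, all up to thickening. It only involves vu-arrows from the source of $f$ to the points in its target. A vu-category is \emph{tame} (Definition~\ref{def:tame}) if the vu-arrows from any point into any set of points form a set, up to thickening and homotopy. Categories, topological spaces, classes of points of toposes and classes of metric structures are all tame.

Our first result, Theorem~\ref{thm:kernel}, computes the kernel of the unit:
\begin{quote}\itshape
In a bounded vu-category, $\approx$ is the homotopy relation if and only if the vu-category is tame. In general, $\approx$ is the least congruence whose quotient is tame and has no distinct homotopic vu-arrows.
\end{quote}
The difficulty is to produce vu-sheaves on a vu-category that comes with no topos attached. We do so by constructing skyscraper sheaves directly from the vu-arrows.

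\subsection*{Completing the comparison}
Table~\ref{table} concerns a vu-functor $F$ between bounded vu-categories. Its middle block is the second column of \cite[Table 1]{SY}. The arrow $\Rightarrow$ goes from the property of $\Sh(F)$ to the property of $F$, and the three boxed crosses replace the question marks of that table. The last column gives a condition on $F$ equivalent to the property of $\Sh(F)$ (Theorem~\ref{thm:dictionary}).

\begin{table}[ht]
\centering\small
\begin{tabular}{r||l|c c||l}
$\Sh(F)$ & $F$, as in \cite{SY} & $\Rightarrow$ & $\Leftarrow$ & equivalent condition on $F$\\
\hline
\'etale & \'etale & \no & \yes & weakly faithful, weakly open,\\
 & & & & \quad and locally full\\
embedding & fully faithful & \no & \newno & weakly faithful and weakly full\\
localic & faithful & \no & \newno & weakly faithful\\
surjective & vu-subdense & \newno & \yes & weakly subdense\\
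subhyperconnected & vu-full & \no & \yes & weakly full\\
open & & & & weakly open
\end{tabular}
\vspace{5pt}\caption{}\label{table}
\end{table}

The conditions in the last column are stated in terms of vu-arrows and $\approx$ (Definition~\ref{def:conditions}), so Theorem~\ref{thm:kernel} makes them intrinsic. Once $\approx$ is known, the four middle lines are close to the results of \cite{SY}, on which we rely. The first and last lines need new lifting conditions.

Two of the boxed crosses come from one elementary example built on the unit interval. The cross for embeddings is more delicate. If $\Y$ is tame and bounded, every full sub-vu-category of $\Y$ is bounded and defines a subtopos of $\Sh(\Y)$ (Theorem~\ref{thm:embedding}). Without tameness there is a counterexample in which $\Y$ is taut and has two points (Theorem~\ref{thm:wild}). It also shows that no description of $\approx$ valid in all bounded vu-categories can be local in the way that homotopy is.

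\begin{nrmk}
Several ingredients have antecedents. Hyperfinite chains of infinitely close points characterise chain-connected uniform spaces, see \cite[Lemma 7]{Ima}, and Proposition~\ref{prop:witness} adapts this idea. Our cones are a form of the filter-shaped arrows that Saadia and Tarantino \cite{ST} construct in taut vu-categories. Merging along initial ultrafilters is the method of \cite{SY}. Theorem~\ref{thm:embedding} is an analogue of Forssell's theorem that a replete subgroupoid of an open topological groupoid induces a subtopos \cite{For}; see Wrigley \cite{Wri} for further criteria in that setting. For local homeomorphisms described by lifting of convergence, see \cite{CHJ,Saa,GMT}.
\end{nrmk}

\subsection*{Organisation of the paper}
Section~\ref{sec:recall} fixes notation and states the results of \cite{SY} that we use. Section~\ref{sec:homotopy} introduces homotopy and characterises it by set-valued \emph{invariants} of vu-arrows. In Section~\ref{sec:tame} these invariants become the germs of a vu-sheaf, which gives the kernel of the unit. Section~\ref{sec:classes} establishes the last column of Table~\ref{table}, and Section~\ref{sec:three} deals with the three boxed entries.

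\section{Recollections on vu-categories}\label{sec:recall}

\subsection{Ultrafilters}

Ultrafilters $\sigma,\tau,\lambda,\rho$ live on sets $S,T,L,R$, with variables $s,t,\ell,r$, and $\star$ is the ultrafilter on a singleton. A morphism $\phi:\tau\to\sigma$ is a function with $\phi_*\tau=\sigma$, taken up to equality on a $\tau$-large set. We write $\sigma\cdot\tau_s$ for the dependent sum, $\int_\sigma A_s$ for the ultraproduct and $A^\sigma$ for the ultrapower. The \emph{thickening} of a $\sigma$-family $a=(a_s)$ along $\phi$ is $\phi^*a=(a_{\phi t})_{t:\tau}$. A $\sigma$-family of $\tau_s$-families is identified with a $\sigma\cdot\tau_s$-family, its \emph{concatenation}.

The phrase ``for all $s:\sigma$'' means ``for a $\sigma$-large set of $s$'', and $(a_s)$ \emph{lies in} $K$ if $a_s\in K$ for all $s:\sigma$. We often use the following \emph{exchange principle}, proved by choosing a counterexample for each $s$. If every $\sigma$-family $(a_s)$ satisfies $P(s,a_s)$ for all $s:\sigma$, then for all $s:\sigma$ the property $P(s,a)$ holds for every $a$.

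A non-empty codirected preordered set carries an \emph{initial} ultrafilter, that is, one containing every set $\{\ell\mid \ell\leq\ell_0\}$.

\begin{lem}\label{lem:uf}\leavevmode
\begin{enumerate}
\item\label{ore} Any two morphisms $\tau_1\to\sigma\leftarrow\tau_2$ can be completed to a commutative square.
\item\label{descent} For $\phi:\tau\to\sigma$, the map $\phi^*:A^\sigma\to A^\tau$ is injective. Its image consists of the $a$ such that $\psi_1^*a=\psi_2^*a$ whenever $\phi\psi_1=\phi\psi_2$.
\item\label{approx} Let $\mu$ be an ultrafilter on $I$, and for each $W\in\mu$ let $\mu_W$ be an ultrafilter on $I$ containing $W$. If $\lambda$ is initial on $(\mu,\subseteq)$, then $(W,i)\mapsto i$ is a morphism $\lambda\cdot\mu_W\to\mu$.
\end{enumerate}
\end{lem}
\begin{proof}
For \ref{ore}, the sets $T_1'\times_S T_2'$ with $T_j'\in\tau_j$ are non-empty and so belong to a common ultrafilter. Part \ref{descent} is \cite[Lemma 1.9]{SY}. For \ref{approx}, a set $W_0\in\mu$ belongs to $\mu_W$ as soon as $W\subseteq W_0$.
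\end{proof}

\subsection{Vu-categories}

A \emph{vu-category} \cite[Definition 1.4]{SY} has a class of points and, for each point $p$ and $\sigma$-family of points $(q_s)$, a set $\Hom_\sigma(p,q_s)$ of \emph{vu-arrows} $f:p\vuto{\sigma}q_s$ of \emph{shape} $\sigma$. There are identities of shape $\star$. A $\sigma$-family $g_s:q_s\vuto{\tau_s}q_{s,t}$ has a composite $g_s\circ f:p\vuto{\sigma\cdot\tau_s}q_{s,t}$ with $f$, and each $\phi:\lambda\to\sigma$ gives a \emph{thickening} $\phi^*f:p\vuto{\lambda}q_{\phi\ell}$. Composition is unital and associative, thickening is functorial, and
\begin{equation}\label{eq:axioms}
g_{\phi\ell}\circ\phi^*f=(\phi\cdot\id)^*(g_s\circ f),\qquad
(\psi_s^*g_s)\circ f=(\id\cdot\psi_s)^*(g_s\circ f).
\end{equation}
A thickening of an identity is a \emph{diagonal}, written $\delta$. A \emph{vu-functor} preserves all this structure. A vu-category is \emph{taut} if the thickening maps between its homsets have the two properties in Lemma~\ref{lem:uf}\ref{descent}. A \emph{congruence} is a family of equivalence relations on the homsets, compatible with thickening and composition; the quotient by a congruence is again a vu-category.

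The \emph{merge} of a $\lambda$-family of vu-arrows $f_\ell$ with the same source $p$ is $\bigvee_{\ell:\lambda}f_\ell\coloneqq f_\ell\circ\delta$, where $\delta:p\vuto{\lambda}p$. The axioms give
\begin{equation}\label{eq:merge}
\begin{gathered}
\bigvee_{\ell:\lambda}\phi_\ell^*f_\ell=(\id\cdot\phi_\ell)^*\bigvee_{\ell:\lambda}f_\ell,\qquad
\bigvee_{r:\rho}f_{\psi r}=(\psi\cdot\id)^*\bigvee_{\ell:\lambda}f_\ell,\\
\bigvee_{r:\rho}\ \bigvee_{\ell:\lambda_r}f_{r,\ell}=\bigvee_{(r,\ell):\rho\cdot\lambda_r}f_{r,\ell}.
\end{gathered}
\end{equation}
In particular, if $v$ has shape $\sigma$ and $\phi:\lambda\cdot\tau_\ell\to\sigma$ is the concatenation of morphisms $\phi_\ell:\tau_\ell\to\sigma$, then
\begin{equation}\label{eq:merge-comp}
\bigvee_{\ell:\lambda}\phi_\ell^*v=\phi^*v
\qquad\text{and}\qquad
\bigvee_{\ell:\lambda}(f_{\ell,t}\circ\phi_\ell^*v)=f_{\ell,t}\circ\phi^*v.
\end{equation}

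A point $p$ is a \emph{vu-retract} of $(q_s)$ if there are $i:p\vuto{\sigma}q_s$ and $r_s:q_s\vuto{\tau_s}p$ with $r_s\circ i=\delta$. A vu-functor $F$ is \emph{vu-subdense} if every point of its codomain is a vu-retract of some family $(Fx_s)$. It is \emph{vu-full} if for every $h:Fx\vuto{\sigma}Fx_s$ there are $\phi:\tau\to\sigma$ and $v:x\vuto{\tau}x_{\phi t}$ with $\phi^*h=Fv$.

\subsection{Vu-sheaves}

Sets form a vu-category, whose vu-arrows are the functions $A\to\int_\sigma B_s$. So do the points of a topos $\E$, with the natural transformations $p^*\Rightarrow\int_\sigma q_s^*$; this vu-category is $\pt(\E)$.

A \emph{vu-sheaf} is a vu-functor $E:\X\to\Set$. A \emph{germ} of $E$ is a point $p$ with an element $\xi$ of the stalk $E_p$, and $f_*\xi\in\int_\sigma E_{q_s}$ denotes the action of $f:p\vuto{\sigma}q_s$. The category $\Sh(\X)$ is an infinitary pretopos in which finite limits and colimits are computed on stalks, see \cite[5.7]{Saa} and \cite[Section 4]{GMT}. If $\X$ is bounded, the stalk functors define the unit $\eta_\X:\X\to\pt(\Sh(\X))$.

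\begin{defn}
For parallel vu-arrows, $f\approx g$ means that $f_*=g_*$ on every vu-sheaf. This is a congruence. A vu-arrow $i:p\vuto{\sigma}q_s$ is \emph{split} if $r_s\circ i\approx\delta$ for some $r_s:q_s\vuto{\tau_s}p$.
\end{defn}

\begin{nota}
For a class $K$ of germs of a vu-sheaf, let $K^\circ\subseteq K$ consist of the germs $\xi$ such that $h_*\xi$ lies in $K$ for every vu-arrow $h$ out of the point of $\xi$. This is a subsheaf. Indeed, if $v_*\xi=(\xi_s)$ does not lie in $K^\circ$, we can choose $h_s$ such that $(h_s)_*\xi_s$ does not lie in $K$, and then $h_s\circ v$ shows that $\xi\notin K^\circ$.
\end{nota}

The three parts of the next theorem are respectively Proposition 5.8 (with Lemma 4.10 and Remark 5.9), Theorem 5.13(ii) and Theorem 6.20 of \cite{SY}.

\begin{Thm}[Saadia--Yuksel]\label{thm:SY}\leavevmode
\begin{enumerate}
\item\label{SY:barr} Let $\DD$ be a small category with finite products and $[-]:\DD\to\Sh(\X)$ a functor preserving them. Let $g_D:[D]_p\to\int_\sigma[D]_{q_s}$ be natural in $D$, and suppose that $g_D$ maps $U_p$ into $\int_\sigma U_{q_s}$ for every $D$ and every subsheaf $U\subseteq[D]$. Then there are $\phi:\tau\to\sigma$ and $v:p\vuto{\tau}q_{\phi t}$ acting as $\phi^*g_D$ on each $[D]_p$.
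\item\label{SY:full} If $\X$ is bounded, then $\eta_\X$ is vu-full.
\item\label{SY:retract} If a class of points of a topos $\E$ is jointly conservative, then every point of $\E$ is a vu-retract in $\pt(\E)$ of an ultrafamily in that class.
\end{enumerate}
\end{Thm}

A germ $\beta$ of $W\in\Sh(\X)$ defines a functor $\Sh(\X)/W\to\Set$, which takes the germs above $\beta$.

\begin{cor}\label{cor:split}
Let $K$ be a class of germs of $W\in\Sh(\X)$. If for every germ $\beta$ of $W$ there is a split vu-arrow $i$ such that $i_*\beta$ lies in $K$, then $K$ is jointly conservative on $\Sh(\X)/W$. The converse holds if $\X$ is bounded.
\end{cor}
\begin{proof}
Let $E\to W$, and let $E'\subseteq E$ contain all the germs above $K$. Take a germ $\xi$ of $E$ above $\beta$, and $i$ as in the statement. Then $i_*\xi$ lies in $E'$, hence so does $(r_s\circ i)_*\xi=\delta_*\xi$. Thus $E'=E$. Applying this to the image and the diagonal of a morphism gives conservativity.

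Conversely, apply Theorem~\ref{thm:SY}\ref{SY:retract} to $\Sh(\X)/W$, and project to $\pt(\Sh(\X))$. We obtain vu-arrows $i,r_s$ between points in the image of $\eta_\X$, with $r_s\circ i=\delta$ and with $i_*\beta$ lying in $K$. By Theorem~\ref{thm:SY}\ref{SY:full} we can write $\phi^*i=\eta_\X(i')$ and $\psi_s^*r_s=\eta_\X(r_s')$. By \eqref{eq:axioms}, $\eta_\X(r'_{\phi t}\circ i')$ is a diagonal, so $i'$ is split.
\end{proof}

\section{Homotopy}\label{sec:homotopy}

In this section $\X$ is any vu-category. We define homotopies and show that, among the vu-arrows generated by a given set, they are the only obstruction to separating two vu-arrows by a set-valued invariant.

\subsection{Cones}

Let $\ff$ be a filter on a set $I$, possibly improper. An ultrafamily $\bi=(i_s)_{s:\sigma}$ in $I$ \emph{tends to} $\ff$ if it lies in every member of $\ff$. Each ultrafilter $\mu$ on $I$ carries a \emph{tautological} family $(i)_{i:\mu}$, and every ultrafamily in $I$ is a thickening of the tautological family of its image ultrafilter.

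\begin{defn}
A \emph{cone} $u$ from a point $p$ to points $(q_i)_{i\in I}$ along $\ff$ assigns to each ultrafamily $\bi=(i_s)_{s:\sigma}$ tending to $\ff$ a \emph{leg} $u[\bi]:p\vuto{\sigma}q_{i_s}$, in such a way that
\[
u[\phi^*\bi]=\phi^*u[\bi],\qquad u[(\bi_\ell)_{\ell:\lambda}]=\bigvee_{\ell:\lambda}u[\bi_\ell].
\]
Here $(\bi_\ell)_{\ell:\lambda}$ is a concatenation of families tending to $\ff$. Similarly, a \emph{compatible system} $\theta$ along $\ff$ with values in sets $(E_i)_{i\in I}$ assigns to each such $\bi$ an element $\theta[\bi]\in\int_\sigma E_{i_s}$, with
\[
\theta[\phi^*\bi]=\phi^*\theta[\bi],\qquad \theta[(\bi_\ell)_{\ell:\lambda}]=(\theta[\bi_\ell])_{\ell:\lambda}.
\]
\end{defn}

The following lemma is an instance of the identification of sheaves with vu-sheaves on a topological space, \cite[5.4]{Saa} and \cite[5.7]{Ham}. We include a direct proof.

\begin{lem}\label{lem:uniform}
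If the sets $E_i$ are non-empty, then for every compatible system $\theta$ there is $e\in\prod_{i\in I}E_i$ such that $\theta[\bi]=(e_{i_s})_{s:\sigma}$ for all $\bi$ tending to $\ff$.
\end{lem}
\begin{proof}
For an ultrafilter $\mu\supseteq\ff$, write $\theta[\mu]$ for the value at the tautological family. It suffices to find one $e$ representing all the $\theta[\mu]$. Choose a representative $e^\mu\in\prod_iE_i$ of each.

We claim that there is $W_\mu\in\mu$ such that $e^\mu$ represents $\theta[\nu]$ for every ultrafilter $\nu\supseteq\ff$ containing $W_\mu$. Otherwise choose a counterexample $\mu_W$ for each $W\in\mu$. By Lemma~\ref{lem:uf}\ref{approx}, the concatenation of the tautological families of the $\mu_W$ along an initial $\lambda$ is a thickening of the tautological family of $\mu$. Evaluating $\theta$ on it in both ways shows that $e^\mu$ represents $\theta[\mu_W]$ for all $W:\lambda$, a contradiction.

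The space of ultrafilters containing $\ff$ is compact, so there are $\mu_1,\dots,\mu_n$ such that each of these ultrafilters contains some $W_{\mu_k}$. Put $e_i=e_i^{\mu_k}$ for the least $k$ with $i\in W_{\mu_k}$, and choose $e_i$ arbitrarily if there is no such $k$.
\end{proof}

\subsection{Homotopies}

For parallel vu-arrows, write $f\doteq g$ if $\phi^*f=\phi^*g$ for some $\phi$. This relation is preserved and reflected by thickening, by Lemma~\ref{lem:uf}\ref{ore}, and preserved by merging, by \eqref{eq:merge}. In a taut vu-category it is equality.

\begin{defn}\label{def:homotopy}
Let $f,g:p\vuto{\sigma}q_s$. A \emph{homotopy} from $f$ to $g$ consists of a morphism $\phi:\tau\to\sigma$, an element $n\in\NN^\tau$, and a cone $H$ from $p$ to $(q_{\phi t})_{(t,k)\in T\times\NN}$ along the filter generated by the sets $T_0\times\NN$ with $T_0\in\tau$. Writing $H_k\coloneqq H[(t,k_t)_{t:\tau}]$ for $k\in\NN^\tau$, we require
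\[
H_0=\phi^*f,\qquad H_n=\phi^*g,\qquad H_k\doteq H_{k+1}\quad\text{for every }k\in\NN^\tau.
\]
If there is one, we say that $f$ and $g$ are \emph{homotopic} and write $f\sim g$.
\end{defn}

One cannot conclude that $H_0\doteq H_n$, since induction does not apply to arbitrary properties of elements of $\NN^\tau$. The following variant of \cite[Example 1.18]{SY} shows what happens.

\begin{ex}\label{ex:interval}
Let $\I$ have two points $p$ and $o$, with $\Hom_\sigma(p,p)=[0,1]$ and all other homsets equal to $\{0\}$. Thickening does not change the number, and the composite of $m$ with $(m_s)_{s:\sigma}$ is $m\lim_\sigma m_s$. Associativity follows from the continuity of multiplication, and $\I$ is a taut vu-category with $\id_p=1$.

Let $\tau$ be a non-principal ultrafilter on the positive integers, and $m\in[0,1]$. Then
\[
H[(t_r,k_r)_{r:\rho}]=m\lim\nolimits_\rho\min(k_r/t_r,1)
\]
is a cone, and $H_k=H_{k+1}$ because $\lim_\tau 1/t=0$. With $n=(t)_{t:\tau}$, it is a homotopy from $0$ to $m$ in $\Hom_\star(p,p)$.
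\end{ex}

\subsection{Invariants}

\begin{nota}
For a point $p$ and a set of points $Q$, let $\HH(p,Q)$ be the class of vu-arrows, of all shapes, from $p$ to ultrafamilies in $Q$. For a set $Z\subseteq\HH(p,Q)$, let $\gen{Z}$ be the class of thickenings of merges of members of $Z$. By \eqref{eq:merge}, it is closed under thickening and merging.
\end{nota}

\begin{defn}
Let $M$ be $\HH(p,Q)$ or one of the classes $\gen Z$. An \emph{invariant} on $M$ with values in a non-empty set $A$ assigns to each $f\in M$ of shape $\sigma$ an element $\chi(f)\in A^\sigma$, in such a way that
\[
\chi(\phi^*f)=\phi^*\chi(f),\qquad \chi\Bigl(\bigvee_{\ell:\lambda}f_\ell\Bigr)=(\chi(f_\ell))_{\ell:\lambda}.
\]
\end{defn}

For instance, a germ $\xi\in E_p$ of a vu-sheaf gives an invariant $f\mapsto f_*\xi$ on $\HH(p,Q)$, with values in any non-empty set containing $\bigsqcup_{q\in Q}E_q$.

Write the members of a set $Z\subseteq\HH(p,Q)$ as $z:p\vuto{\sigma_z}q_{z,s}$, with $\sigma_z$ an ultrafilter on $S_z$. Let $I_Z=\bigsqcup_{z\in Z}S_z$, and let $\ff_Z$ be the filter of subsets whose trace on each $S_z$ is $\sigma_z$-large.

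\begin{lem}\label{lem:generic}
There is a cone $u_Z$ from $p$ to $(q_{z,s})$ along $\ff_Z$ whose legs are exactly the members of $\gen Z$, and such that $u_Z[(z,s)_{s:\sigma_z}]=z$. If a function $e:I_Z\to A$ satisfies
\begin{equation}\label{eq:respects}
u_Z[\bi]=u_Z[\bj]\ \Longrightarrow\ e(\bi)=e(\bj),
\end{equation}
then $u_Z[\bi]\mapsto e(\bi)$ is an invariant on $\gen Z$.
\end{lem}
\begin{proof}
An ultrafilter $\mu\supseteq\ff_Z$ equals $\lambda\cdot\sigma_z$, where $\lambda$ is its image in $Z$. Indeed, let $W\in\lambda\cdot\sigma_z$ and $Z'=\{z\mid W\cap S_z\in\sigma_z\}$. Then $\mu$ contains both $\bigsqcup_{z\in Z'}S_z$ and $W\cup\bigsqcup_{z\notin Z'}S_z$, so it contains $W$. A $\tau$-family tending to $\ff_Z$ is therefore the same as a morphism $\bi:\tau\to\lambda\cdot\sigma_z$ for an ultrafilter $\lambda$ on $Z$, and we put
\[
u_Z[\bi]=\bi^*\bigvee_{z:\lambda}z.
\]
This commutes with thickening. Given a $\rho$-family of morphisms $\bi_r:\tau_r\to\lambda_r\cdot\sigma_z$, let $\pi:\rho\cdot\lambda_r\to\lambda$ be the projection to the image ultrafilter on $Z$. By \eqref{eq:merge},
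\[
\bigvee_{r:\rho}u_Z[\bi_r]=(\id\cdot\bi_r)^*(\pi\cdot\id)^*\bigvee_{z:\lambda}z=u_Z[(\bi_r)_{r:\rho}].
\]
So $u_Z$ is a cone. The assertions about its legs follow from the second identity in \eqref{eq:merge}, and the last assertion follows from the cone identities.
\end{proof}

\begin{prop}\label{prop:witness}
Two parallel vu-arrows $f,g\in\HH(p,Q)$ are homotopic if and only if there is a set $Z\subseteq\HH(p,Q)$ containing them such that $\chi(f)=\chi(g)$ for every invariant $\chi$ on $\gen Z$.
\end{prop}

We call such a set $Z$ a \emph{witness} for $f\sim g$. Any larger set is again a witness.

\begin{proof}
Given a homotopy $(\phi,n,H)$, let $Z$ consist of $f$, $g$ and the legs of $H$ at tautological families. All legs of $H$ belong to $\gen Z$. If $\chi$ is an $A$-valued invariant on $\gen Z$, then $\bi\mapsto\chi(H[\bi])$ is a compatible system, so by Lemma~\ref{lem:uniform} it is given by a function $e:T\times\NN\to A$. For each $k\in\NN^\tau$, the relation $H_k\doteq H_{k+1}$ gives $e(t,k_t)=e(t,k_t+1)$ for all $t:\tau$. By the exchange principle, $e(t,-)$ is constant for all $t:\tau$. Hence $\chi(H_0)=\chi(H_n)$, and so $\chi(f)=\chi(g)$.

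Conversely, let $Z$ be as in the statement, and write $u,I,\ff$ for $u_Z,I_Z,\ff_Z$. Call an ultrafamily $(\bi,\bj)$ in $I\times I$ \emph{close} if $\bi$ and $\bj$ tend to $\ff$ and $u[\bi]\doteq u[\bj]$. Closeness is preserved and reflected by thickening, and preserved by concatenation. Let $\ee$ be the filter of those subsets of $I\times I$ in which every close family lies.

\emph{Every family tending to $\ee$ is close.} It is enough to treat the tautological family of an ultrafilter $\mu\supseteq\ee$. For $W\in\mu$, the complement of $W$ is not in $\ee$, so some close family lies in $W$. Let $\mu_W$ be its image ultrafilter. The tautological families of the $\mu_W$ are close, and by Lemma~\ref{lem:uf}\ref{approx} a concatenation of them is a thickening of the tautological family of $\mu$. This proves the claim.

Let $L$ be the set of symmetric $V\in\ee$ such that $q_i=q_j$ whenever $(i,j)\in V$. It is a base of $\ee$. For $V\in L$, let $e_V$ be the quotient map of $I$ by the equivalence relation generated by $V$. It satisfies \eqref{eq:respects}, so it defines an invariant, which by assumption agrees on $f$ and $g$. Let $\sigma$ be the shape of $f$ and $g$. For all $s:\sigma$, the elements $(f,s)$ and $(g,s)$ of $I$ are thus joined by a finite $V$-chain. Moreover $((g,s),(g,s))\in V$ for all $s:\sigma$, since this family is close. We can therefore choose, for all $s:\sigma$, an integer $n_{V,s}$ and a sequence $c(V,s,-):\NN\to I$ such that
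\begin{gather*}
c(V,s,0)=(f,s),\qquad c(V,s,n_{V,s})=(g,s),\\
\bigl(c(V,s,k),c(V,s,k+1)\bigr)\in V\quad\text{for every }k\in\NN.
\end{gather*}

Let $\lambda$ be initial on $(L,\subseteq)$. Let $\tau$ be $\lambda\cdot\sigma$, restricted to the set $T$ of pairs $t=(V,s)$ for which these choices were made, and let $\phi:\tau\to\sigma$ be the projection. If $(t_r,k_r)_{r:\rho}$ is a family in $T\times\NN$ such that $(t_r)$ tends to $\tau$, then $\bigl(c(t_r,k_r),c(t_r,k_r+1)\bigr)_{r:\rho}$ tends to $\ee$ by initiality, and so is close. Hence
\[
H[(t_r,k_r)_{r:\rho}]\coloneqq u[(c(t_r,k_r))_{r:\rho}]
\]
is defined. It is a cone to the points $q_{\phi t}$, and $H_k\doteq H_{k+1}$ for every $k\in\NN^\tau$. Finally $H_0=\phi^*f$ and $H_n=\phi^*g$ for $n=(n_{V,s})$.
\end{proof}

\begin{cor}\label{cor:homotopy}
Homotopy is an equivalence relation on each homset. It is preserved and reflected by thickening, and preserved by merging. An invariant on $\HH(p,Q)$ agrees on homotopic vu-arrows, and $f\sim g$ implies $f\approx g$.
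\end{cor}
\begin{proof}
For each closure property, take the union of the given witnesses and add the vu-arrows that occur in the conclusion. For the rest, restrict the invariant to $\gen Z$ for a witness $Z$, and recall that germs give invariants.
\end{proof}

\section{Tameness}\label{sec:tame}

We now prove the converse of the last implication. There are two steps: extending invariants from $\gen Z$ to all of $\HH(p,Q)$, and showing that every invariant on $\HH(p,Q)$ comes from a germ of a vu-sheaf.

\subsection{Extending invariants}

\begin{defn}\label{def:tame}
A set $Z\subseteq\HH(p,Q)$ is \emph{complete} if every member of $\HH(p,Q)$ has a thickening homotopic to a member of $\gen Z$. A vu-category is \emph{tame} if $\HH(p,Q)$ has a complete subset for every point $p$ and every set of points $Q$.
\end{defn}

The members of $\gen Z$ are thickenings of the vu-arrows $\bigvee_{z:\lambda}z$, of which there is only a set. So tameness says that each $\HH(p,Q)$ is a set up to thickening and homotopy. It passes to full sub-vu-categories.

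\begin{ex}
In the usual examples no homotopy is needed to check tameness. In a topological space, or in $\I$, a vu-arrow is a thickening of one whose shape is an ultrafilter on $Q$. In a category $\mathsf C$, with $\Hom_\sigma(p,q_s)=\int_\sigma\mathsf C(p,q_s)$, the ordinary arrows form a complete set. A morphism from a discrete or metric structure $p$ to an ultraproduct of structures $q_s\in Q$ is represented by a $\sigma$-family of functions $p\to q_s$, so it is a thickening of one whose shape is an ultrafilter on $\bigsqcup_{q\in Q}q^p$.
\end{ex}

\begin{lem}\label{lem:extend}
Let $Z\subseteq\HH(p,Q)$ be complete. An invariant $\chi$ on $\gen Z$ that agrees on any two homotopic members of $\gen Z$ extends uniquely to an invariant on $\HH(p,Q)$.
\end{lem}
\begin{proof}
Call $(\phi,h')$ a \emph{presentation} of $h\in\HH(p,Q)$ if $\phi^*h\sim h'\in\gen Z$. By Corollary~\ref{cor:homotopy}, an extension $\bar\chi$ must satisfy $\phi^*\bar\chi(h)=\chi(h')$, which gives uniqueness.

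If $(\phi_1,h_1)$ and $(\phi_2,h_2)$ are presentations of $h$ and $\phi_1\psi_1=\phi_2\psi_2$, then $\psi_1^*h_1\sim\psi_2^*h_2$, and so $\psi_1^*\chi(h_1)=\psi_2^*\chi(h_2)$. Taking the two presentations equal, Lemma~\ref{lem:uf}\ref{descent} gives a unique $a$ with $\chi(h_1)=\phi_1^*a$. Taking them arbitrary, Lemma~\ref{lem:uf}\ref{ore} shows that $a$ only depends on $h$. Put $\bar\chi(h)=a$. A presentation $(\psi,h')$ of $\phi^*h$ gives a presentation $(\phi\psi,h')$ of $h$, and presentations $(\phi_\ell,h'_\ell)$ of the $h_\ell$ give a presentation $(\id\cdot\phi_\ell,\bigvee h'_\ell)$ of $\bigvee h_\ell$. Hence $\bar\chi$ is an invariant.
\end{proof}

\begin{prop}\label{prop:separate}
Let $\X$ be tame. If $f,g\in\HH(p,Q)$ are parallel and not homotopic, then $\chi(f)\neq\chi(g)$ for some invariant $\chi$ on $\HH(p,Q)$.
\end{prop}
\begin{proof}
Take a complete set $Z$ containing $f$ and $g$. Consider the tautological families $(\bi,\bj)$ of ultrafilters on $I_Z\times I_Z$ for which $u_Z[\bi]$ and $u_Z[\bj]$ are defined and homotopic. Choose a witness for each, and let $Z'$ be the union of $Z$ and these witnesses. Any homotopic pair in $\gen Z$ is a thickening of one of the pairs considered, so every invariant on $\gen{Z'}$ agrees on it. By Proposition~\ref{prop:witness}, some invariant on $\gen{Z'}$ separates $f$ from $g$. Restrict it to $\gen Z$ and apply Lemma~\ref{lem:extend}.
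\end{proof}

\subsection{Skyscraper sheaves}

The next lemma moves an invariant along a vu-arrow. It holds in any vu-category.

\begin{lem}\label{lem:transport}
Let $\chi$ be an $A$-valued invariant on $\HH(p,Q)$, let $v:p\vuto{\sigma}p_s$, and let $Z_s\subseteq\HH(p_s,Q)$ be sets. There is a $\sigma$-family of $A$-valued invariants $\chi_s$ on $\gen{Z_s}$ such that
\begin{equation}\label{eq:transport}
\chi(f_t\circ\phi^*v)=(\chi_{\phi t}(f_t))_{t:\tau}
\end{equation}
for every $\phi:\tau\to\sigma$ and every $\tau$-family $f_t\in\gen{Z_{\phi t}}$.
\end{lem}
\begin{proof}
Equip $\bigsqcup_sZ_s$ with the filter generated by the preimages of $\sigma$-large sets. A $\tau$-family tending to it consists of a morphism $\phi:\tau\to\sigma$ and vu-arrows $z_t\in Z_{\phi t}$. Assign to it the element $\chi(z_t\circ\phi^*v)$ of $\int_\tau A^{\sigma_{z_t}}$. By \eqref{eq:axioms} and \eqref{eq:merge-comp} this is a compatible system. Lemma~\ref{lem:uniform} gives an element of $A^{\sigma_z}$ for each $s$ and $z\in Z_s$. Choosing representatives, we obtain functions $e_s:I_{Z_s}\to A$ with
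\[
\chi(z_t\circ\phi^*v)=\bigl(e_{\phi t}(z_t,-)\bigr)_{t:\tau}.
\]

Write $u_s$ for $u_{Z_s}$, and consider a $\tau$-family of legs $u_{\phi t}[\bi_t]=\bi_t^*\bigvee_{z:\lambda_t}z$. If $\pi:\tau\cdot\lambda_t\to\tau$ is the projection, associativity and \eqref{eq:axioms} give
\[
u_{\phi t}[\bi_t]\circ\phi^*v=(\id\cdot\bi_t)^*\bigl(z\circ(\phi\pi)^*v\bigr),
\]
where the last composite is indexed by $(t,z):\tau\cdot\lambda_t$. Applying $\chi$, we get
\[
\chi(u_{\phi t}[\bi_t]\circ\phi^*v)=(e_{\phi t}(\bi_t))_{t:\tau}.
\]
Take $\phi=\id$. If $u_s[\bi_s]=u_s[\bj_s]$ for all $s:\sigma$, it follows that $e_s(\bi_s)=e_s(\bj_s)$ for all $s:\sigma$. By the exchange principle, $e_s$ satisfies \eqref{eq:respects} for all $s:\sigma$. It thus defines an invariant $\chi_s$, and the last display is \eqref{eq:transport}.
\end{proof}

Taking witnesses for the sets $Z_s$, we see that for $f_s,f'_s\in\HH(p_s,Q)$,
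\begin{equation}\label{eq:precompose}
f_s\sim f'_s\text{ for all }s:\sigma\quad\Longrightarrow\quad\chi(f_s\circ v)=\chi(f'_s\circ v).
\end{equation}

\begin{prop}\label{prop:sky}
Let $\X$ be tame, $Q$ a set of points and $A$ a non-empty set. There is a vu-sheaf $\Sky(Q,A)$ whose stalk at $p$ consists of the $A$-valued invariants on $\HH(p,Q)$. For $v:p\vuto{\sigma}p_s$, the family $v_*\chi=(\chi_s)$ is the only one such that
\begin{equation}\label{eq:action}
\chi(f_s\circ v)=(\chi_s(f_s))_{s:\sigma}\quad\text{for every $\sigma$-family }f_s\in\HH(p_s,Q).
\end{equation}
\end{prop}
\begin{proof}
An invariant is determined by its values on a complete set, so each stalk can be identified with a set. There is at most one family satisfying \eqref{eq:action}, by the exchange principle.

For existence, apply Lemma~\ref{lem:transport} with complete sets $Z_s$. By \eqref{eq:precompose} and the exchange principle, $\chi_s$ agrees on homotopic members of $\gen{Z_s}$ for all $s:\sigma$. We extend it to $\HH(p_s,Q)$ by Lemma~\ref{lem:extend}. Now \eqref{eq:transport} holds for arbitrary $f_t\in\HH(p_{\phi t},Q)$. Indeed, choose $\psi_t^*f_t\sim f'_t\in\gen{Z_{\phi t}}$. After thickening along $\id\cdot\psi_t$, the two sides for $(f_t)$ become the two sides for $(f'_t)$, using \eqref{eq:precompose} for $\phi^*v$ on the left.

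The case $\phi=\id$ defines $v_*\chi$, and the general case says that $(\phi^*v)_*\chi=\phi^*(v_*\chi)$. Identities act trivially by uniqueness. Finally, if $(w_s)_*\chi_s=(\chi_{s,t})_t$, then
\[
\chi\bigl(f_{s,t}\circ(w_s\circ v)\bigr)=\bigl(\chi_s(f_{s,t}\circ w_s)\bigr)_s=\bigl(\chi_{s,t}(f_{s,t})\bigr)_{s,t},
\]
so $(w_s\circ v)_*\chi=(\chi_{s,t})$, again by uniqueness.
\end{proof}

\subsection{The kernel of the unit}

\begin{Thm}\label{thm:kernel}
Let $\X$ be a vu-category.
\begin{enumerate}
\item\label{ker:i} If $\X$ is tame, then $f\approx g$ if and only if $f\sim g$.
\item\label{ker:ii} If $\X$ is bounded and $\approx$ coincides with $\sim$, then $\X$ is tame.
\item\label{ker:iii} If $\X$ is bounded, then $\approx$ is the least congruence $R$ such that $\X/R$ is tame and homotopic vu-arrows of $\X/R$ are equal.
\end{enumerate}
\end{Thm}
\begin{proof}\leavevmode
\begin{enumerate}
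\item One direction is in Corollary~\ref{cor:homotopy}. Suppose that $f,g:p\vuto{\sigma}q_s$ are not homotopic, and let $Q$ contain the $q_s$. Proposition~\ref{prop:separate} gives a germ $\chi$ of some $\Sky(Q,A)$ at $p$ with $\chi(f)\neq\chi(g)$. If $f_*\chi=(\chi_s)$, then $\chi(f)=(\chi_s(\id_{q_s}))_{s:\sigma}$ by \eqref{eq:action}, and likewise for $g$. Hence $f_*\chi\neq g_*\chi$.

\item Let $G$ be the coproduct of the terminal vu-sheaf and a set of generators of $\Sh(\X)$. Its stalks are non-empty, and $f\approx g$ as soon as $f$ and $g$ act in the same way on $G$. For each $f:p\vuto{\sigma}q_s$ in $\HH(p,Q)$, choose functions $m_s:G_p\to G_{q_s}$ such that $f_*\xi=(m_s\xi)_{s:\sigma}$ for every $\xi$. Call the image of $\sigma$ in the set $\bigsqcup_{q\in Q}\Set(G_p,G_q)$ the \emph{type} of $f$. If $f$ and $g$ have the same type, Lemma~\ref{lem:uf}\ref{ore} gives parallel thickenings $\phi^*f\approx\psi^*g$. So one vu-arrow of each type that occurs forms a complete set.

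\item The quotient $\X/{\approx}$ has the same vu-sheaves as $\X$, and they separate its vu-arrows. So it is bounded, both $\approx$ and $\sim$ are equality in it, and it is tame by \ref{ker:ii}. If $R$ is another congruence as in the statement, then by \ref{ker:i} the vu-sheaves on $\X/R$ separate its vu-arrows. Pulling them back to $\X$ shows that $\approx$ is contained in $R$.\qedhere
\end{enumerate}
\end{proof}

In particular, bounded vu-categories with enough sheaves are tame. This includes $\pt(\E)$ for every topos $\E$, and tameness then passes to any class of points of $\E$.

\subsection{Boundedness}

We shall need to recognise bounded vu-categories. In a tame vu-category, being split is a condition on homotopies, so the following criterion is intrinsic, of the kind asked for in \cite[Remark 1.14]{SY}.

\begin{prop}\label{prop:bounded}
A tame vu-category $\X$ is bounded if and only if there is a set of points $Q$ such that every point has a split vu-arrow to an ultrafamily in $Q$.
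\end{prop}
\begin{proof}
If $\X$ is bounded, fix a set of generators, and for each proper subobject of a generator choose a point where it is proper. These points form a jointly conservative set $Q$, and Corollary~\ref{cor:split} with $W=1$ applies.

Conversely, the stalks at such a set $Q$ are jointly conservative by the same corollary. So $\Sh(\X)$ is locally small and well-powered. Choose complete sets $Z_q\subseteq\HH(q,Q)$ for $q\in Q$, and an infinite cardinal $\kappa$ bounding the cardinalities of the $I_{Z_q}$. By Giraud's theorem it suffices to show that the subobjects of $\Sky(Q,\kappa)$ generate.

Let $\xi$ be a germ of a vu-sheaf $E$ at a point of $Q$. Closing off in countably many steps, we find a set $D\ni\xi$ of at most $\kappa$ germs at points of $Q$, such that $z_*d$ lies in $D$ for all $d\in D\cap E_q$ and $z\in Z_q$. By completeness, $h_*d$ lies in $D$ for every $h\in\HH(q,Q)$. Let $K$ consist of $D$ and all germs at points outside $Q$. Then the germs of the subsheaf $K^\circ$ at points of $Q$ are exactly the elements of $D$.

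Choose an injection $j:D\to\kappa$. By \eqref{eq:action}, sending a germ $\zeta$ to the invariant $h\mapsto j(h_*\zeta)$ is a morphism $K^\circ\to\Sky(Q,\kappa)$. Evaluating at identities shows that it is injective at the points of $Q$, so it is a monomorphism. The subsheaves $K^\circ$ obtained as $\xi$ varies cover $E$ at the points of $Q$, hence everywhere.
\end{proof}

\section{Classes of maps}\label{sec:classes}

Throughout this section, $F:\X\to\Y$ is a vu-functor between bounded vu-categories, which need not be taut or tame. We put $\F=\Sh(\X)$ and $\E=\Sh(\Y)$. The inverse image of $\Sh(F):\F\to\E$ is precomposition $F^*$, so $(F^*B)_x=B_{Fx}$. We fix a small generating full subcategory $\DD\subseteq\E$ closed under finite products.

\begin{defn}\label{def:conditions}
Given points $x$ and $(x_s)$ of $\X$, a vu-arrow $h:Fx\vuto{\sigma}Fx_s$ \emph{lifts} if $\phi^*h\approx Fv$ for some $\phi:\tau\to\sigma$ and $v:x\vuto{\tau}x_{\phi t}$. We say that $F$ is
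\begin{enumerate}
\item \emph{weakly faithful} if $Fu\approx Fv$ implies $u\approx v$, for parallel $u$ and $v$;
\item \emph{weakly full} if every $h:Fx\vuto{\sigma}Fx_s$ lifts;
\item \emph{weakly subdense} if every point $y$ has a split vu-arrow $y\vuto{\sigma}Fx_s$;
\item \emph{weakly open} if for every $h:Fx\vuto{\sigma}y_s$ there are $\phi:\tau\to\sigma$ and split vu-arrows $i_t:y_{\phi t}\vuto{\rho_t}Fx_{t,r}$ such that $i_t\circ\phi^*h$ lifts;
\item \emph{locally full} if, given $k:Fx\vuto{\sigma}Fx_s$ and $h_s:Fx_s\vuto{\tau_s}Fx_{s,t}$ such that $k$ and $h_s\circ k$ lift, the vu-arrow $h_s$ lifts for all $s:\sigma$.
\end{enumerate}
\end{defn}

\begin{Thm}\label{thm:dictionary}
The geometric morphism $\Sh(F)$ is
\begin{enumerate}
\item\label{d:loc} localic if and only if $F$ is weakly faithful;
\item\label{d:shc} subhyperconnected if and only if $F$ is weakly full;
\item\label{d:emb} an embedding if and only if $F$ is weakly faithful and weakly full;
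\item\label{d:surj} surjective if and only if $F$ is weakly subdense;
\item\label{d:open} open if and only if $F$ is weakly open;
\item\label{d:et} \'etale if and only if $F$ is weakly faithful, weakly open and locally full.
\end{enumerate}
\end{Thm}

Here \emph{subhyperconnected} means a hyperconnected morphism followed by an embedding. Equivalently, the inverse image is surjective on each lattice of subobjects \cite[Proposition 5.11(iii)]{SY}.

\subsection{Lifting vu-arrows}

\begin{lem}\label{lem:lift}
If $h:Fx\vuto{\sigma}Fx_s$ lifts, then $h_*$ maps $U_x$ into $\int_\sigma U_{x_s}$ for every $B\in\E$ and every subsheaf $U\subseteq F^*B$. Conversely, $h$ lifts if this holds for every $B\in\DD$.
\end{lem}
\begin{proof}
The first claim holds because $U$ is stable under the vu-arrows of $\X$. For the second, apply Theorem~\ref{thm:SY}\ref{SY:barr} to $F^*:\DD\to\F$ and the maps $h_*$. It gives $\phi$ and $v$ such that $Fv$ and $\phi^*h$ act in the same way on the generators, so $Fv\approx\phi^*h$.
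\end{proof}

For $W\in\E$ and $U\subseteq F^*W$, let $F_{U,W}:\F/U\to\E/W$ be the induced geometric morphism. Its inverse image sends $E\to W$ to the preimage of $U$ in $F^*E$.

\begin{lem}\label{lem:relative}
Let $W\in\E$ and $U\subseteq F^*W$.
\begin{enumerate}
\item\label{rel:surj} $F_{U,W}$ is surjective if and only if for every germ $\beta\in W_y$ there is a split $i:y\vuto{\sigma}Fx_s$ with $i_*\beta\in\int_\sigma U_{x_s}$.
\item\label{rel:shc} Suppose that every $h:Fx\vuto{\sigma}Fx_s$ that sends some element of $U_x$ into $\int_\sigma U_{x_s}$ lifts. Then $F_{U,W}$ is subhyperconnected.
\end{enumerate}
\end{lem}
\begin{proof}\leavevmode
\begin{enumerate}
\item The germs of $U$ are jointly conservative on $\F/U$. So $F_{U,W}$ is surjective exactly when their images, the germs $(Fx,\gamma)$ with $\gamma\in U_x$, are jointly conservative on $\E/W$. Apply Corollary~\ref{cor:split}.
\item Let $\pi:E\to W$, let $P\subseteq F^*E$ be the preimage of $U$, and let $V\subseteq P$. Let $K$ be the class of germs of $E$ that are not of the form $(Fx,\xi)$ with $\xi\in P_x\setminus V_x$. We claim that $V=P\cap F^*K^\circ$. The inclusion $\supseteq$ is clear. If $\xi\in V_x$ is not in $K^\circ$, there is $h:Fx\vuto{\sigma}Fx_s$ with $h_*\xi\in\int_\sigma(P_{x_s}\setminus V_{x_s})$. This $h$ sends $\pi(\xi)\in U_x$ into $\int_\sigma U_{x_s}$, so it lifts, contradicting Lemma~\ref{lem:lift} for $V$.\qedhere
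\end{enumerate}
\end{proof}

We also need to manufacture vu-arrows out of a given point, and for this we use neighbourhood systems, as in \cite{GMT}. Every point of a topos is pro-representable \cite[IV.6.8 and I.8.1.6]{SGA4}. So a point $x$ of a bounded vu-category has a \emph{neighbourhood system}: a diagram of vu-sheaves $(N_m)$ indexed by a small codirected poset, with compatible germs $\nu_m\in(N_m)_x$, such that
\[
\colim_m\Hom(N_m,E)\to E_x,\qquad a\mapsto a(\nu_m),
\]
is a bijection for every $E$. We keep the name $a$ for the composites of $a$ with the transition maps.

\begin{lem}\label{lem:germs}
Let $(m_\ell)_{\ell:\lambda}$ be such that, for each $m$, we have $m_\ell\leq m$ for all $\ell:\lambda$. Let $c_\ell$ be a germ of $N_{m_\ell}$ at a point $x_\ell$. Then there are $\phi:\tau\to\lambda$ and $u:x\vuto{\tau}x_{\phi t}$ such that $u_*(a(\nu_m))=(a(c_{\phi t}))_{t:\tau}$ for every $a:N_m\to E$.
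\end{lem}
\begin{proof}
By the colimit formula, $a(\nu_m)\mapsto(a(c_\ell))_{\ell:\lambda}$ is a well-defined map $E_x\to\int_\lambda E_{x_\ell}$, natural in $E$. Apply Theorem~\ref{thm:SY}\ref{SY:full}.
\end{proof}

\subsection{Localicness, subhyperconnectedness and surjectivity}

\begin{proof}[Proof of Theorem~\ref{thm:dictionary}\ref{d:loc}]
If $Fu\approx Fv$, then $u$ and $v$ act in the same way on every subquotient of every $F^*B$. When $\Sh(F)$ is localic, these are all the vu-sheaves on $\X$.

Conversely, let $F$ be weakly faithful. Take $E\in\F$, a germ $\xi\in E_x$ and a neighbourhood system of $x$, and write $\xi=a(\nu_{m_0})$. Let $L$ be the set of triples $(m,B,b)$ with $m\leq m_0$, $B\in\DD$ and $b:N_m\to F^*B$. Put $(m,B,b)\leq(m',B',b')$ if $m\leq m'$ and $b'=F^*e\circ b$ on $N_m$ for some $e:B\to B'$. This preorder is codirected since $\DD$ has finite products.

We claim that for some $(m,B,b)\in L$ the map $a:N_m\to E$ factors through the image of $b$. If not, then for each $\ell=(m,B,b)$ there are germs $c_\ell,c'_\ell$ of $N_m$, at the same point $x_\ell$, that are identified by $b$ but not by $a$. Let $\lambda$ be initial on $L$. Lemma~\ref{lem:germs} gives vu-arrows $u$ and $u'$ from $(c_\ell)$ and $(c'_\ell)$, which we may take parallel by Lemma~\ref{lem:uf}\ref{ore}. They differ on $\xi$. On the other hand, each $\beta\in B_{Fx}$ with $B\in\DD$ equals $b(\nu_m)$ for some $\ell_0=(m,B,b)\in L$, and $b(c_\ell)=b(c'_\ell)$ for $\ell\leq\ell_0$. Hence $Fu\approx Fu'$, a contradiction.

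So every germ of $E$ is in the image of a map from a subobject of some $F^*B$ with $B\in\DD$. Taking the coproduct of all these maps exhibits $E$ as a subquotient of an object in the image of $F^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dictionary}\ref{d:shc}--\ref{d:surj}]
If $\Sh(F)$ is subhyperconnected, every $U\subseteq F^*B$ is $F^*W$ for a subsheaf $W\subseteq B$, so every $h$ satisfies the criterion of Lemma~\ref{lem:lift}. The converse, and part \ref{d:surj}, are the case $U=F^*W$, $W=1$ of Lemma~\ref{lem:relative}. Part \ref{d:emb} follows from \ref{d:loc} and \ref{d:shc}, because embeddings are localic and the hyperconnected--localic factorisation is unique \cite[A4.6]{Joh}.
\end{proof}

\subsection{Openness}

Recall from \cite[IX.6]{MM} that $\Sh(F)$ is \emph{open} if the maps $\Sub(B)\to\Sub(F^*B)$ have left adjoints $\exists$ that commute with pullback along morphisms of $\E$.

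\begin{lem}\label{lem:open}
$\Sh(F)$ is open if and only if for every $B\in\E$ and $U\subseteq F^*B$ there is $W\subseteq B$ such that $U\subseteq F^*W$ and $F_{U,W}$ is surjective.
\end{lem}
\begin{proof}
If $\Sh(F)$ is open, take $W=\exists U$. For $E\to W$, the preimage $P\subseteq F^*E$ of $U$ satisfies $\exists P=E$. So no proper subobject $E'$ of $E$ has $P\subseteq F^*E'$, which means that $F_{U,W}$ is surjective. Conversely, a subobject $W$ as in the statement is the least one with $U\subseteq F^*W$. Its defining property is stable under pullback along $B'\to B$, since slices of a conservative functor are conservative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dictionary}\ref{d:open}]
Let $F$ be weakly open and $U\subseteq F^*B$. Let $K$ be the class of germs $\beta\in B_y$ for which there is a split $i:y\vuto{\rho}Fx_r$ with $i_*\beta\in\int_\rho U_{x_r}$, and put $W=K^\circ$. Take $\beta\in U_x$ and any $h:Fx\vuto{\sigma}y_s$, with $h_*\beta=(\beta_s)$, and choose $\phi$ and $(i_t)$ by weak openness. Lemma~\ref{lem:lift}, applied to $i_t\circ\phi^*h$, shows that $\beta_{\phi t}\in K$ for all $t:\tau$. So $h_*\beta$ lies in $K$. Thus $U\subseteq F^*W$, and $F_{U,W}$ is surjective by Lemma~\ref{lem:relative}\ref{rel:surj}.

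Conversely, let $\Sh(F)$ be open and $h:Fx\vuto{\sigma}y_s$. Let $L$ be the set of triples $\ell=(B_\ell,U_\ell,\beta_\ell)$ with $B_\ell\in\DD$, $U_\ell\subseteq F^*B_\ell$ and $\beta_\ell\in(U_\ell)_x$. Put $\ell\leq\ell'$ if some map $B_\ell\to B_{\ell'}$ sends $U_\ell$ into $U_{\ell'}$ and $\beta_\ell$ to $\beta_{\ell'}$. This is a codirected preorder; let $\lambda$ be initial on it.

For each $\ell$, take $W_\ell\subseteq B_\ell$ as in Lemma~\ref{lem:open}. The family $h_*\beta_\ell$ lies in $W_\ell$. So Lemma~\ref{lem:relative}\ref{rel:surj} gives a $\sigma$-family of split vu-arrows $i_{\ell,s}:y_s\vuto{\rho_{\ell,s}}Fx_{\ell,s,r}$ such that $k_\ell\coloneqq i_{\ell,s}\circ h$ sends $\beta_\ell$ into $U_\ell$. It then also sends $\beta_{\ell'}$ into $U_{\ell'}$ whenever $\ell\leq\ell'$. By initiality and Lemma~\ref{lem:lift}, the merge $\bigvee_{\ell:\lambda}k_\ell$ lifts. By \eqref{eq:merge-comp} it equals $i_{\ell,s}\circ\phi^*h$, where $\phi:\lambda\cdot\sigma\to\sigma$ is the projection.
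\end{proof}

\subsection{\'Etale morphisms}

\begin{proof}[Proof of Theorem~\ref{thm:dictionary}\ref{d:et}]
Suppose that $\F\simeq\E/A$ over $\E$. Then $\Sh(F)$ is localic and open, and it remains to check that $F$ is locally full. Let $\gamma:1\to F^*A$ be the generic section. Every $U\subseteq F^*B$ has the form $U_x=\{\beta\mid(\gamma_x,\beta)\in R_{Fx}\}$ for some $R\subseteq A\times B$. By Lemma~\ref{lem:lift}, a vu-arrow $h:Fx\vuto{\sigma}Fx_s$ therefore lifts if and only if $h_*\gamma_x=(\gamma_{x_s})$. If $k$ and $h_s\circ k$ have this property, then so does $h_s$ for all $s:\sigma$.

Conversely, assume the three conditions, so that $\Sh(F)$ is localic and open. Fix a point $x$ of $\X$ and a neighbourhood system $(N_m,\nu_m)$ of $Fx$ in $\E$. Let $L$ be the set of pairs $(m,U)$ with $U\subseteq F^*N_m$ and $\nu_m\in U_x$. Put $(m,U)\leq(m',U')$ if $m\leq m'$ and the transition map sends $U$ into $U'$. This is codirected.

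We claim that for some $(m,U)\in L$, every $h:Fx'\vuto{\sigma}Fx'_s$ that sends an element of $U_{x'}$ into $\int_\sigma U_{x'_s}$ lifts. If not, choose for each $\ell=(m_\ell,U_\ell)$ a point $x_\ell$, a germ $c_\ell\in(U_\ell)_{x_\ell}$, and a vu-arrow $h_\ell:Fx_\ell\vuto{\sigma_\ell}Fx_{\ell,s}$ that sends $c_\ell$ into $U_\ell$ and does not lift. With $\lambda$ initial on $L$, Lemma~\ref{lem:germs} gives $k:Fx\vuto{\tau}Fx_{\phi t}$ such that $k_*(a(\nu_m))=(a(c_{\phi t}))$ for every $a$. Let $V\subseteq F^*B$ and $\beta\in V_x$, and write $\beta=a(\nu_m)$ with $a:N_m\to B$. For $\ell\leq(m,(F^*a)^{-1}V)$, the map $F^*a$ sends $U_\ell$ into $V$. Hence both
\[
k_*\beta=(a(c_{\phi t}))_{t:\tau}
\qquad\text{and}\qquad
(h_{\phi t}\circ k)_*\beta=\bigl(a((h_{\phi t})_*c_{\phi t})\bigr)_{t:\tau}
\]
lie in $V$. By Lemma~\ref{lem:lift}, $k$ and $h_{\phi t}\circ k$ lift. Local fullness then makes some $h_\ell$ lift, a contradiction.

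Take $(m,U)$ as in the claim, and $W\subseteq N_m$ as in Lemma~\ref{lem:open}. The morphism $F_{U,W}$ is surjective, and it is subhyperconnected by Lemma~\ref{lem:relative}\ref{rel:shc}. It is localic, because its composite with $\E/W\to\E$ is the localic morphism $\F/U\to\F\to\E$. So it is an equivalence, and $\F/U\to\E$ is \'etale.

Since $U_x\neq\emptyset$ and $x$ was arbitrary, the logical functors $\F\to\F/U$ obtained in this way are jointly conservative. Their composites with $F^*$ are logical, so $F^*$ is logical. Thus $\Sh(F)$ is atomic and localic, and such a morphism is \'etale \cite[C3.5]{Joh}.
\end{proof}

Combining Theorems~\ref{thm:kernel} and \ref{thm:dictionary} gives in particular a criterion for Morita equivalence.

\begin{cor}
If $\X$ and $\Y$ are tame and bounded, Theorem~\ref{thm:dictionary} holds with $\approx$ replaced by homotopy throughout. In particular, $\Sh(F)$ is an equivalence if and only if $F$ is faithful, vu-full and vu-subdense up to homotopy.
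\end{cor}

\section{The three remaining implications}\label{sec:three}

We return to the strict conditions on $F$ used in \cite{SY}. Let $\M$ be the sub-vu-category of $\I$ (Example~\ref{ex:interval}) with the single point $p$ and the vu-arrows $0$ and $1$ of each shape. It is taut, and $\Sh(\M)$ is the topos of sets equipped with an idempotent.

\subsection{Surjections and localic morphisms}

\begin{prop}\label{prop:interval}
The vu-category $\I$ is bounded, with $\Sh(\I)\simeq\Set$.
\begin{enumerate}
\item The inclusion $\{o\}\to\I$ induces an equivalence of toposes and is not vu-subdense.
\item The inclusion $\M\to\I$ is faithful and does not induce a localic morphism.
\end{enumerate}
\end{prop}
\begin{proof}
By Example~\ref{ex:interval} and Corollary~\ref{cor:homotopy}, any two parallel vu-arrows of $\I$ act in the same way on vu-sheaves. The vu-arrows $p\vuto{\star}o$ and $o\vuto{\star}p$ thus act as inverse bijections, and the stalk at $o$ is an equivalence $\Sh(\I)\to\Set$. Every composite through $o$ equals $0$, so $p$ is not a vu-retract of a family constant at $o$. Finally, a set with a non-identity idempotent is not a subquotient of a set with the identity idempotent, so $\Sh(\M)\to\Set$ is not localic.
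\end{proof}

Part (i) answers the question in \cite[Remark 6.29]{SY}. The failure in part (ii) occurs for every taut bounded codomain that lacks enough sheaves.

\begin{prop}
Let $\Y$ be taut and bounded. Every faithful vu-functor from a bounded vu-category to $\Y$ induces a localic morphism if and only if $\Y$ has enough sheaves, that is, $\approx$ is equality in $\Y$.
\end{prop}
\begin{proof}
If $\Y$ has enough sheaves, faithful vu-functors into it are weakly faithful. Otherwise take distinct $f_0\approx f_1:p\vuto{\sigma}q_s$. Let $\X$ have points $S\sqcup\{\infty\}$. Its vu-arrows are the diagonals and, for each $\phi:\tau\to\sigma$, two vu-arrows $0,1:\infty\vuto{\tau}\phi t$. Thickening and postcomposition with diagonals keep the label, and the merge of $(\epsilon_\ell)_{\ell:\lambda}$ has label $\lim_\lambda\epsilon_\ell$. This vu-category is tame and has a set of points, so it is bounded by Proposition~\ref{prop:bounded}.

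By \eqref{eq:axioms} and \eqref{eq:merge-comp}, $\epsilon\mapsto\phi^*f_\epsilon$ defines a vu-functor $F:\X\to\Y$. It is faithful because $\Y$ is taut. The vu-sheaf with a one-element stalk at $\infty$ and stalk $\{0,1\}$ elsewhere, on which each of the vu-arrows $0,1$ picks out its label, shows that $0\not\approx1$ in $\X$. So $F$ is not weakly faithful.
\end{proof}

\subsection{Embeddings}

Homotopies only involve the endpoints of the vu-arrows they join, and this gives a positive answer for tame vu-categories.

\begin{Thm}\label{thm:embedding}
Let $\Y$ be tame and bounded, and let $F:\X\to\Y$ be fully faithful. Then $\X$ is bounded and $\Sh(F)$ is an embedding.
\end{Thm}
\begin{proof}
Up to equivalence, $\X$ is a full sub-vu-category of $\Y$, and hence tame. Homotopies between its vu-arrows are the same in $\X$ and in $\Y$. By Theorem~\ref{thm:kernel}\ref{ker:i}, so is the relation $\approx$. Thus $F$ is weakly faithful and weakly full, and by Theorem~\ref{thm:dictionary}\ref{d:emb} it only remains to prove that $\X$ is bounded.

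Fix a set of generators of $\Sh(\Y)$. For each subobject of a generator that is proper at some point of $\X$, choose such a point, and let $Q$ be the set of chosen points. Let $\E'\subseteq\Sh(\Y)$ be the image of $\Set^Q\to\Sh(\Y)$, so that $Q$ is jointly conservative on $\E'$. A monomorphism that is invertible at the points of $Q$ is invertible at every point $x$ of $\X$, so $x$ is a point of $\E'$. By Theorem~\ref{thm:SY}\ref{SY:retract}, it is a vu-retract of an ultrafamily in $Q$, in $\pt(\E')$ and hence in $\pt(\Sh(\Y))$. As in the proof of Corollary~\ref{cor:split}, this gives a split vu-arrow of $\Y$ from $x$ to an ultrafamily in $Q$. It is split in $\X$ too, and Proposition~\ref{prop:bounded} applies.
\end{proof}

Without tameness, a vu-sheaf can be forced to identify two vu-arrows by the pigeonhole principle, simply because its stalk at a third point is a set.

\begin{Thm}\label{thm:wild}
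There is a taut bounded vu-category $\Y$ with two points, and a fully faithful vu-functor $F:\M\to\Y$, such that $\Sh(F)$ is not localic. In particular, it is not an embedding.
\end{Thm}
\begin{proof}
\emph{A large category.} For each infinite cardinal $\kappa$ let $\Omega_\kappa=\{\kappa\}\times\kappa\times\kappa$, and let $\Omega$ be the union of these sets, a proper class. Let $\mathsf C$ be the category with zero morphisms that has two objects $x,y$, generators $i_a:x\to y$ and $r_b:y\to x$ for $a,b\in\Omega$, and relations
\[
r_bi_a=\begin{cases}1_x&\text{if $a$ and $b$ have the same first two coordinates,}\\0&\text{otherwise.}\end{cases}
\]
The left-hand sides do not overlap, so the non-zero morphisms are the pairwise distinct $1_x$, $1_y$, $i_a$, $r_b$ and $i_ar_b$. Ultrafamilies of morphisms of $\mathsf C$ with a common source, composed termwise and thickened by reindexing, satisfy all the axioms of a vu-category except smallness of the homsets.

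\emph{Making the homsets small.} Call a set $N\subseteq\Omega$ \emph{thin} if $|N\cap\Omega_\kappa|<\kappa$ for every $\kappa$. An ultrafamily in $\Omega$ \emph{escapes} if it lies in no thin set. This property is preserved and reflected by thickening, and preserved by concatenation. If $(a_s)_{s:\sigma}$ escapes, then it lies in the set $\bigcup_{\kappa\leq|S|}\Omega_\kappa$, because its terms outside that set form a thin set.

Let $\Y_1$ have points $x$ and $y$. Its vu-arrows are the constant families $0$, $1_x$, $1_y$, and the families $(i_{a_s})$, $(r_{b_s})$, $(i_{a_s}r_{b_s})$ in which $(a_s)$ and $(b_s)$ escape. Each family of indices in a composite $g_s\circ f$ is a thickening of a family of indices of $f$, or a concatenation of families of indices of the $g_s$. So $\Y_1$ is a vu-category with small homsets. It is taut by Lemma~\ref{lem:uf}\ref{descent}, since escaping is reflected by thickening.

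Let $\Y\subseteq\Y_1$ be the smallest class of vu-arrows that contains $1_y$ and all vu-arrows with source or target $x$, and that is closed under composition, thickening and unthickening (passing from $\phi^*f$ to $f$). It is a taut vu-category. Its full sub-vu-category on $x$ is $\M$, and we let $F$ be the inclusion.

\emph{The zero endomorphism $0_x$ acts as the identity on every vu-sheaf $E$ on $\Y$.} Let $\xi\in E_x$. Choose an infinite cardinal $\kappa>|E_y|$ and an ultrafilter $\sigma$ on $\kappa$ all of whose members have cardinality $\kappa$. Then $\Y$ contains
\[
f=(i_{(\kappa,\alpha,0)})_{\alpha:\sigma}:x\vuto{\sigma}y
\qquad\text{and}\qquad
g_\alpha=(r_{(\kappa,\alpha,\beta)})_{\beta:\sigma}:y\vuto{\sigma}x
\]
for each $\alpha<\kappa$. Write $f_*\xi=(\zeta_\alpha)_{\alpha:\sigma}$. The composite $g_\alpha\circ f$ is a diagonal, so the set $U$ of those $\alpha$ for which $(g_\alpha)_*\zeta_\alpha$ is constant at $\xi$ is $\sigma$-large. At most $|E_y|$ elements of $U$ are alone in their fibre under the map $U\to E_y$, $\alpha\mapsto\zeta_\alpha$. Hence for all $\alpha:\sigma$ we can choose $\alpha'\in U$ with $\alpha'\neq\alpha$ and $\zeta_{\alpha'}=\zeta_\alpha$. The composite of $f$ with the family $(g_{\alpha'})_{\alpha:\sigma}$ is a thickening of $0_x$. It sends $\xi$ to $((g_{\alpha'})_*\zeta_{\alpha'})_{\alpha:\sigma}$, which is constant at $\xi$. Thus $(0_x)_*\xi=\xi$.

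\emph{The vu-sheaves on $\Y$.} Composing with $0_x$, we see that each vu-arrow with source or target $x$ acts on $E$ as the parallel zero vu-arrow does. The vu-arrows that act in this way, together with the diagonals of $y$, are closed under composition, thickening and unthickening. So they exhaust $\Y$. It follows that $E$ is determined by the set $E_y$ and the idempotent $(0_y)_*$, which splits through $E_x$. Every set with an idempotent arises in this way, because the vu-arrows other than the diagonals of $y$ form a two-sided ideal, and morphisms of vu-sheaves correspond to maps commuting with the idempotents. So $\Sh(\Y)$ is a topos.

Finally, the idempotent of each $F^*E\in\Sh(\M)$ is the identity, and the same is then true of all subquotients of $F^*E$. Hence $\Sh(F)$ is not localic.
\end{proof}

\begin{rmk}
Here $0_x\approx1_x$ holds in $\Y$ and fails in the full sub-vu-category on $x$. In bounded vu-categories, the relation $f\approx g$ is therefore not determined by the full sub-vu-category on the endpoints of $f$ and $g$. This is why Theorem~\ref{thm:kernel}\ref{ker:iii} has to be a global description.
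\end{rmk}

This fills the remaining entries of Table~\ref{table}.

\begin{cor}
Each of the following implications fails for some vu-functor $F$ between taut bounded vu-categories with at most two points.
\begin{enumerate}
\item If $F$ is fully faithful, then $\Sh(F)$ is an embedding.
\item If $F$ is faithful, then $\Sh(F)$ is localic.
\item If $\Sh(F)$ is surjective, then $F$ is vu-subdense.
\end{enumerate}
Between tame bounded vu-categories, the first holds and the other two still fail.
\end{cor}
\begin{proof}
Combine Proposition~\ref{prop:interval} with Theorems~\ref{thm:embedding} and \ref{thm:wild}.
\end{proof}

\end{document}
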